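\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\allowdisplaybreaks
\newcommand{\e}{\epsilon}
\newcommand{\bL}{\bar L}
\newcommand{\bv}{\bar v}
\newcommand{\Li}{{\rm Li}_2(y)}
\newcommand{\MS}{\overline{\rm MS}}
\begin{document}
\centerline{\large\bf Mass factorization in n-dimensional reduction}
\centerline{\large\bf at next-to-next-to-leading order in QCD}
\vskip 0.3cm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip 0.3cm
\centerline{\bf Abstract}
\vskip 0.3cm
We derive the collinear counter terms which turn an unpolarized hadronic cross
section, computed in n-dimensional reduction through next-to-next-to-leading
order, into the $\MS$ cross section of n-dimensional regularization. They require
the two-loop splitting functions into an $\e$-scalar and the $\e$-scalar
contributions to the two-loop quark and gluon splitting functions. We obtain the
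required combinations in closed form for all channels and colour factors,
including the $\delta(1-x)$ terms. This also gives the two-loop correction to the
extra term which Smith and van Neerven found in processes with a mass scale.
That term is finite at one loop. At two loops it has a pole which no process
independent factorization with quarks and four-dimensional gluons can remove.
\vskip 0.8cm

Our subject is the relation between n-dimensional regularization and
n-dimensional reduction \cite{si} at next-to-next-to-leading order (NNLO) for QCD
processes with incoming hadrons. At next-to-leading order (NLO) the two methods
differ in heavy flavour production by more than a change of the quark and gluon
densities \cite{beku}. Smith and van Neerven \cite{smne} found that in several
reactions the excess is a universal kernel $K_i$ convoluted with the mass
dependent part of the Born cross section. Signer and St\"ockinger explained it
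by treating the extra gluon components, the $\e$-scalars, as separate partons
\cite{ss1}, and they gave the NLO rules for any process \cite{ss2}. At NNLO the
transition rules are known for virtual amplitudes \cite{kil,gss,bro}, and real
corrections have been treated for $e^+e^-\to2$ jets \cite{gs}. To our knowledge
the initial state counter terms have not been available at this order. The
two-loop splitting functions with scalars of \cite{klv} refer to ${\cal N}=4$
supersymmetry, where the colour factors and the number of scalars are fixed.
We adopt the parton picture of \cite{ss1} and compute the missing kernels. They
are given in Eqs.~(\ref{sq})--(\ref{xi}) and (\ref{Bq})--(\ref{Bs}).

Put $n=4-2\e$ and split the gluon $G$ into an n-dimensional gluon $g$ and $2\nu$
adjoint scalars $\phi$. It then has $2h$ polarizations, with
\begin{equation}
h=1-\e+\nu\,.
\end{equation}
In n-dimensional regularization $\nu=0$ and in n-dimensional reduction $\nu=\e$.
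We write $a=\alpha_s/2\pi$ and $T=T_fn_f$, and absorb $(4\pi)^\e/\Gamma(1-\e)$
in the couplings. Ultraviolet poles are subtracted minimally at fixed $\nu$,
after which the renormalized gauge, Yukawa and quartic couplings are set equal.
Heavy quarks are renormalized on shell and decoupled, and the scalars are kept
massless. The bare gauge and Yukawa couplings are $\hat a=a(1-ab/\e+\dots)$,
where $b$ equals respectively \cite{gss}
\begin{equation}
b_g=\frac{11-\nu}{6}\,C_A-\frac23\,T\,,\qquad
b_e=C_F+C_A-T+\nu\,(C_F-C_A)\,.
\end{equation}

As in \cite{ss1,ss2} we take the standard collinear factorization theorem
\cite{css} as input for this gauge theory with scalars. Let $s$ denote the
scalar density divided by $\nu$. We collect the spin averaged cross sections in
the row $\hat\sigma=(\hat\sigma_q,\hat\sigma_g,\nu\hat\sigma_\phi)$, where $q$
runs over quarks and antiquarks. For each incoming leg
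\begin{equation}
\hat\sigma=\sigma\otimes\Gamma\,,\qquad
\Gamma=1-\frac a\e P^{(0)}
+\frac{a^2}{2\e^2}\Big(P^{(0)}\otimes P^{(0)}+\dot P^{(0)}\Big)
-\frac{a^2}{2\e}P^{(1)}+\dots\,,
\label{gam}
\end{equation}
with $\sigma$ free of poles. With $y=1-x$ the n-dimensional tree kernels are
\begin{align}
p_{qq}&=C_F\Big(\frac{2x}y+hy\Big),&
p_{qg}&=T_f\Big(1-\frac{2xy}{1-\e}\Big),& p_{qs}&=\nu T_f\,,\nonumber\\
p_{gq}&=C_F\Big(\frac{2y}x+(1-\e)x\Big),&
p_{gg}&=2C_A\Big(\frac xy+\frac yx+xy\Big),& p_{gs}&=2\nu C_A\frac yx\,,\nonumber\\
p_{sq}&=C_F\,x\,,& p_{sg}&=\frac{2C_A\,xy}{1-\e}\,,& p_{ss}&=2C_A\frac xy\,.
\end{align}
Reading $1/y$ as a plus distribution we have
$P^{(0)}_{ji}=p_{ji}|_{\e=0}+\gamma_j\delta_{ji}\delta(y)$ at fixed $\nu$, with
\begin{equation}
\gamma_q=\tfrac12(3-\nu)\,C_F\,,\qquad \gamma_g=b_g\,,\qquad \gamma_s=2C_A-T\,.
\end{equation}
A dot means that the Yukawa terms are multiplied by $b_e$ and all others by
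$b_g$. The Yukawa terms are $p_{qs}$, $p_{sq}$, the $\nu$ terms of $p_{qq}$ and
$\gamma_q$, and the $T$ term of $\gamma_s$. We also use $C_q=C_F$ and
$C_g=C_s=C_G=C_A$.

In n-dimensional reduction the cross section for an incoming parton $i=q,G$ is
$\hat\sigma_i=\hat\sigma\,e_i$, where
\begin{equation}
e_q=(1,0,0)^t\,,\qquad e_G=(0,1-\e,1)^t\,.
\end{equation}
At each order $\sigma$ is a polynomial in $\nu$ without poles, and at $\nu=0$ it
is the QCD result. We may therefore put $\nu=\e$ and obtain
\begin{equation}
\sigma_i^{\MS}=\lim_{\e\to0}\ \hat\sigma\otimes\Big[1+\frac a\e P^{(0)}
+\frac{a^2}{2\e^2}\Big(P^{(0)}\otimes P^{(0)}-\dot P^{(0)}\Big)
+\frac{a^2}{2\e}P^{(1)}\Big]e_i\,.
\label{rule}
\end{equation}
The NNLO graphs enter only through $\hat\sigma_i$, so the separate scalar cross
section is needed only to NLO. What remains unknown is the last term. Let
$P^{(1)}_{jG}=P^{(1)}_{jg}+P^{(1)}_{js}$ and define at $\nu=0$
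\begin{equation}
P_{si}=P^{(1)}_{si}\,,\qquad P^{\rm reg}_{ji}=P^{(1)}_{ji}\,,\qquad
P'_{ji}=\partial_\nu P^{(1)}_{ji}\,,\qquad j=q,g\,.
\end{equation}
The $P^{\rm reg}$ are the usual two-loop splitting functions \cite{cfp}. Since
$P^{(1)}_{qs}$ and $P^{(1)}_{gs}$ are of order $\nu$, the last term of
Eq.~(\ref{rule}) equals
\begin{equation}
\frac{a^2}2\bigg\{\sum_{j=q,g}\sigma^{(0)}_j\otimes
\Big[\frac{1-\e\,\delta_{iG}}{\e}P^{\rm reg}_{ji}+P'_{ji}\Big]
+\sigma^{(0)}_\phi\otimes P_{si}\bigg\}+O(\e)\,,
\label{last}
\end{equation}
where $\sigma^{(0)}$ is the Born cross section with its $\e$ dependence kept.

We first give the new kernels for $x<1$ and return to the $\delta(1-x)$ terms at
the end. Our abbreviations are
\begin{gather}
L=\ln x\,,\quad \bL=\ln y\,,\quad \lambda=L-\bL\,,\quad
\pi_+=y+\frac1y\,,\quad \pi_-=1+x+\frac1{1+x}\,,\nonumber\\
S_2=\int_{x/(1+x)}^{1/(1+x)}\frac{dz}z\,\ln\frac{1-z}z\,.
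\end{gather}
The splitting functions into a scalar are
\begin{align}
P_{sq}={}&C_F^2\Big[\frac x2L^2-x\bL^2-2x\bL+\Big(\frac72x-1\Big)L+\frac32-4x\Big]
-2C_FT\,x\,(2+\bL)\nonumber\\
&+C_FC_A\Big[x\Big(\frac32L^2-2L\bL+\bL^2+3\bL-\zeta_2-S_2\Big)
+\Big(2-6x-\frac83x^2\Big)L\nonumber\\
&\qquad+\frac{16}{9x}-3+2x+\frac{56}9x^2\Big]\,,\label{sq}\\
P_{sG}={}&C_A^2\Big[x\pi_+(L^2-4L\bL-2\zeta_2)-2x\pi_-S_2+4xL^2
+\Big(2y-\frac x{3y}-\frac{56}3x^2\Big)L\nonumber\\
&\qquad+\frac{67x}{9y}+y\Big(\frac{16}{9x}+\frac{11}{18}-\frac{92}9x\Big)\Big]
-2C_FT\Big[xL^2+(1+x)L+y(1+2x)\Big]\nonumber\\
&+C_AT\Big[\Big(\frac{2x}{3y}-2x\Big)L-\frac{20x}{9y}-\frac23y-6xy\Big]\,.
\label{sG}
\end{align}
For the quarks we write $P'_{q_kq_l}=\delta_{kl}P'^{\,V}_{qq}+P'^{\,S}$ and
$P'_{q_k\bar q_l}=\delta_{kl}P'^{\,V}_{q\bar q}+P'^{\,S}$. Then
\begin{align}
P'^{\,V}_{qq}={}&C_F^2\Big[y\bL\,(1-2L)+\Big(\frac xy-3x\Big)L-2y\Big]
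-C_FT\,y\,(L+3)\nonumber\\
&+C_FC_A\Big[y\Big(\frac12L^2-\bL-\zeta_2+\frac{139}{18}\Big)
+\frac13\Big(7-x-\frac xy\Big)L-\frac{8x}{9y}\Big]\,,\\
P'^{\,V}_{q\bar q}={}&C_F\Big(C_F-\frac{C_A}2\Big)\Big[(1+x)(2S_2+3L)+7y\Big]\,,\\
P'^{\,S}={}&-C_FT_f\Big[(1+x)L+3y\Big]\,,\\
P'_{qG}={}&C_FT_f\Big[\lambda^2-2\zeta_2+xL^2+(4+3x)L+\bL+\frac{15}2+x-6x^2\Big]
\nonumber\\
&+C_AT_f\Big[S_2+\zeta_2-\frac32L^2-\bL^2-\bL-\frac43x^2L
+\frac{5y}{9x}(4-5x-5x^2)\Big]\,.
\end{align}
For the gluon we find
\begin{align}
P'_{gq}={}&C_F^2\Big[\frac{1+y^2}x\bL-\frac{2+x}2L^2-\frac{8+3x}2L+\frac12-7y\Big]
\nonumber\\
&+C_FC_A\Big[\frac{1+y^2}x\Big(\frac19-\frac13\bL\Big)+(2+x)L+5y-\frac{2y}x
-\frac x3\Big]\,,\\
P'_{gG}={}&\big(P^{\rm reg}_{gg}-P_{sG}\big)\Big|_{T=0}+C_A^2\,\Xi
-2C_FT\Big[L^2+y(L+1)\Big]\nonumber\\
&+C_AT\Big[\frac yx\Big(\frac43\bL-\frac{40}9\Big)-2L-y\Big]\,,\label{gG}\\
\Xi={}&\Big(2-6x-\frac83x^2-\frac x{3y}\Big)L-\frac{2y}{3x}\bL-\frac{8x}{9y}
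+y\Big(\frac{35}{18}-\frac1{3x}-\frac{101}9x\Big)\,.\label{xi}
\end{align}

Before deriving these expressions we show what becomes of the extra term of
\cite{smne}. Put $\Gamma_{ji}=(\Gamma e_i)_j$,
$\Gamma_{Gi}=\Gamma_{gi}+\e\Gamma_{si}$, $\sigma_G=\sigma e_G$ and
$\ell=(0,1,\e-1)$. At $\nu=\e$, Eq.~(\ref{gam}) is identical to
\begin{equation}
\hat\sigma_i=\sum_{j=q,G}\sigma_j\otimes\Gamma_{ji}+\Delta\otimes K_i\,,\qquad
\Delta=\sigma_g-\sigma_\phi\,,\qquad K_i=\e\,\ell\,\Gamma e_i\,,
\label{split}
\end{equation}
as one sees by collecting the coefficients of $\sigma_g$ and $\sigma_\phi$.
This holds to all orders. Through two loops
\begin{equation}
K_i=\ell\Big[-aP^{(0)}+\frac{a^2}{2\e}\Big(P^{(0)}\otimes P^{(0)}+\dot P^{(0)}\Big)
\Big]e_i-\frac{a^2}2\big(P^{\rm reg}_{gi}-P_{si}\big)+O(a^2\e)\,.
\label{K}
\end{equation}
For $\e\to0$ the one-loop term is $-a\kappa_i$, with
\begin{equation}
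\kappa_i=2C_i\,\frac yx+\delta_{iG}\,\frac{2T-C_A}6\,\delta(y)\,.
\end{equation}
For $x<1$ this is the kernel of \cite{smne}. In $gg\to Q\bar Q$ the Born term
$\Delta^{(0)}$ is the mass dependent part of the cross section
(Eq.~(26a) of \cite{ss1}).

Suppose now that one factorizes only with the $(q,G)$ matrix $\Gamma_2$ which
appears in Eq.~(\ref{split}). The outcome is
$\bar\sigma=\sigma+\Delta\otimes K\otimes\Gamma_2^{-1}$. At $\e=0$ we have
$\ell P^{(0)}=(\kappa_q,\kappa_G,0)+P^{(0)}_{ss}\ell$, so that through NNLO
\begin{equation}
\bar\sigma_i=\frac{a^2}{2\e}\,\Delta^{(0)}\otimes\rho_i+{\rm finite}\,,\qquad
\rho_i=P^{(0)}_{ss}\otimes\kappa_i-\sum_{j=q,G}\kappa_j\otimes P^{(0)}_{ji}
+\ell\dot P^{(0)}e_i\,.
\label{pole}
\end{equation}
Here $\nu=\e=0$ in $\rho_i$, and the sum contains the ordinary QCD kernels. At
small $x$ the term $j=G$ dominates and $\rho_i\simeq4C_AC_iL/x$, so $\rho_i$ is
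not zero. The Mellin transform of $\Delta^{(0)}\otimes\rho_i$ is a product of
analytic functions. Hence the pole is present whenever $\Delta^{(0)}\ne0$. An
example is the $qG$ channel of heavy flavour production, where it comes from the
quark leg alone.

No other process independent choice of $\Gamma_2$ helps. Such a choice
multiplies $\bar\sigma$ by a matrix $1+O(a)$, and it suffices to consider the
flavour singlet sector. Take deep inelastic scattering on massless partons by a
photon, and by a colourless scalar coupled to the square of the field strength.
Both have $\Delta^{(0)}=0$, so their $\bar\sigma$ is finite through order $a^2$.
Their Born terms form an invertible diagonal matrix. The multiplying matrix must
therefore be finite through order $a^2$, and it cannot cancel the pole in
Eq.~(\ref{pole}).

We now derive the kernels. We read them off from the collinear poles of beam
functions \cite{stw}, as was done for QCD in \cite{gst}, and we compute the beam
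functions by integrating splitting functions \cite{rw}. A parton with momentum
$p$ emits a total momentum $k$ and turns into an off-shell parton $j$ with
momentum fraction $x$. We measure $t=2x\,p\cdot k$ and integrate over $t$ with
the weight $\exp(-te^{-\gamma_E}/\mu^2)$. For $x<1$ dimensional analysis gives
\begin{equation}
{\cal B}=-\hat a\,\frac{c_1}\e\,e^{\e\lambda}\,p
-\hat a^2\,\frac{c_2}{2\e}\,e^{2\e\lambda}\,W\,,\qquad
c_r=1+\frac{r^2}2\zeta_2\e^2+O(\e^3)\,,
\end{equation}
where $p$ is the matrix of tree kernels. This defines $W=W^{RR}+W^{RV}$, the sum
of the double-real and real-virtual terms. Factorization states that
$Z_j{\cal B}_{ji}=({\cal I}\otimes\Gamma)_{ji}$, with ${\cal I}$ finite and
$Z_j$ independent of $x$. Expanding $y^{-1-\e}$ in distributions we find at one
loop
\begin{equation}
Z_j=1-a\,\frac{c_1}\e\Big(\frac{2C_j}\e+\gamma_j\Big)\,,\qquad
{\cal I}=1-aR+O(a\e)\,,\qquad R=\partial_\e\big(e^{\e\lambda}p\big)\Big|_{\e=0}\,.
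\end{equation}
In $R$ the term $\bL/y$ is a plus distribution. The two-loop part of $Z_j$ does
not contribute for $x<1$. Comparing the terms of order $a^2$ in row $j$ we get
\begin{align}
P^{(1)}={}&c_2\,e^{2\e\lambda}W-\frac2\e\,e^{\e\lambda}
\Big[\dot p+c_1^2\Big(\frac{2C_j}\e+\gamma_j\Big)p\Big]\nonumber\\
&+\frac1\e\Big(P^{(0)}\otimes P^{(0)}+\dot P^{(0)}\Big)+2R\otimes P^{(0)}+O(\e)\,.
\label{master}
\end{align}
We apply this to $e_q$ and $e_G$ with $\nu$ and $\e$ independent, keeping the
factor $1-\e$ in $e_G$. Thus $W_{jG}=(We_G)_j$ is half the sum over all $2h$
polarizations of the incoming gluon.

Consider first the emission of two partons $k_1$ and $k_2$. Let
$u=p\cdot k_1/p\cdot k$, let $yv$ be the momentum fraction of $k_1$, and put
$k^2=yw$ in units where $2p\cdot k=1$. A bar on $u,v,w$ means one minus the
variable. If the incoming parton has the label 3, then
\begin{gather}
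z_1=-\frac{yv}x\,,\quad z_2=-\frac{y\bv}x\,,\quad z_3=\frac1x\,,\qquad
s_{12}=yw\,,\quad s_{13}=-u\,,\quad s_{23}=-\bar u\,,\nonumber\\
s_{123}=-D=-(1-yw)\,,\qquad u=v\bar w+\bv w-2\sqrt{v\bv w\bar w}\,\cos\varphi\,.
\end{gather}
The phase space measure is
\begin{equation}
\langle f\rangle=\int_0^1dv\int_0^1dw\,(v\bv w\bar w)^{-\e}\,\overline f\,,
\end{equation}
where $\overline f$ is the average over $\varphi$ with weight
$\sin^{-2\e}\varphi$. It is symmetric in $u,v,w$ and invariant under the
reflection of any two of them. In terms of the triple collinear splitting
function $\hat P$,
\begin{equation}
W^{RR}=\omega\,xy\,\langle\hat P/D^2\rangle\,.
\end{equation}
The crossing factor $\omega$ is $-C_F/T_f$ in the $sq$ and $gq$ channels,
$-T_f/C_F$ in the $qG$ channel, and one otherwise. Identical emitted partons
give a further factor $1/2$.

We take $\hat P$ from Eqs.~(29)--(38) of \cite{cg}. Our tree graphs are those of
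QCD in $2h+2$ dimensions with the momenta confined to n dimensions, so the
explicit $\e$ in those equations becomes $1-h$. For a gluon parent write
$\hat P^{\mu\mu'}=-g^{\mu\mu'}{\cal A}+{\cal T}^{\mu\mu'}$, where ${\cal T}$ is
bilinear in the transverse momenta. A scalar polarization is orthogonal to all
momenta. We must therefore use ${\cal A}$ in row $s$ and
$(1-\e){\cal A}-\frac12{\cal T}^\mu_{\ \mu}$ in row $g$. The trace follows from
$\sum\tilde k_l=0$ and $\tilde k_1^2=-z_1(s_{12}+s_{13}-z_1s_{123})$ with its
permutations.

Let $A=1-yv$ and $E=1-y\bv$. After partial fractioning most terms are of one of
the types
\begin{equation}
M(f)=\int_0^1dv\,(v\bv)^{-\e}f(v)\,,\qquad
J(f)=\Big\langle\frac{f(v)}{uD}\Big\rangle\,,\qquad
H(f)=\Big\langle\frac{f(v)}{uw}\Big\rangle\,.
\end{equation}
Terms which depend on only two of $u,v,w$ give products of the integrals
\begin{align}
m&=M(1)=1+2\e\,,& d_1&=M(y/A)=-L+\e\big(2\Li+\tfrac12L^2\big)\,,\nonumber\\
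d_0&=M(1/v)=-\frac1\e+\zeta_2\e\,,& d_2&=M(y/A^2)=\frac{y-\e(1+x)L}x\,.
\end{align}
We put $d=d_0+d_1$. For the other terms we use the angular integrals
(cf.\ \cite{vn,beku})
\begin{align}
\int_0^1dw\,(w\bar w)^{-\e}f(w)\,\overline{u^{-1}}
&=-\frac{f(v)}\e+\int_0^1dw\,\frac{f(w)-f(v)}{|v-w|}+O(\e)\,,\nonumber\\
\int_0^1dw\,(w\bar w)^{-\e}\,w^{-1}\,\overline{u^{-1}}
&=2d_0\;{}_2F_1(1,1;1-\e;\bv)\,,
\label{ang}
\end{align}
of which the first holds for smooth $f$. Up to $O(\e)$ they yield
\begin{align}
&yJ(1)=d_0d_1\,,&&(1+x)J(y/E)=2d_0d_1+2S_2\,,\nonumber\\
&J(1/v)=d_0^2+2d_0d_1-2\Li\,,&&xJ(1/\bv)=d_0^2-2d_0d_1+2\Li+L^2\,,\nonumber\\
&J(A)=-\frac1\e-4-\frac{1+x}yL\,,&&
J(A^2)=-\frac{1+x}2\Big(\frac1\e+3\Big)-\frac{1+x^2}{2y}L\,,\nonumber\\
&H(1)=d_0^2\,,&&xJ(y/A)=-\frac y\e+2y+2(1+x)L\,,\nonumber\\
&H(v)=-\frac2\e-6\,,&&H(v^2)=-\frac1\e-\frac52\,,\nonumber\\
&H(v/\bv)=\frac2{\e^2}-6\zeta_2\,,&&H(yv/A)=2d_0d_1-2\Li\,.
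\end{align}
The only terms left contain the squares of the variables
$t_{12,3}=2(u-v)+(2v-1)yw$ and $t_{13,2}=u+2y(v-w)/A$ of \cite{cg}. The first
square is a polynomial in $\cos\varphi$. For the second an integration by parts
in $\varphi$ gives
$(v-w)^2\,\overline{u^{-2}}=(1+2\e)(v\bar w+\bv w)\,\overline{u^{-1}}-2\e$,
after which Eq.~(\ref{ang}) applies. The results are
\begin{align}
X_F&=y\Big\langle\frac{t_{12,3}^2}{s_{12}^2D^2}\Big\rangle
=\frac y{3x}-\frac4{3y}\Big(\frac1\e+L+\frac83\Big)\,,\nonumber\\
X_I&=y\Big\langle\frac{t_{13,2}^2}{s_{13}^2D^2}\Big\rangle
=\frac{y^3}{x^2}\Big(\frac89-\frac4{3\e}\Big)-\frac{5y}{3x}
+\frac{4(1+x)(2y^2-x)}{3x^2}L\,.
\end{align}
We also abbreviate
\begin{gather}
U_1=d_0(d_2-d_1)\,,\qquad U_2=\tfrac12m(d+d_2)\,,\qquad U_3=(d_0-m)d_2\,,\nonumber\\
U_4=H\big(v/\bv-yv(E+2\e)\big)\,,\qquad V=\tfrac14(xX_F+2xX_I+9y)\,.
\end{gather}

We can now list the channels. For a scalar parent the coefficients of the colour
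factors in $W^{RR}$ at $\nu=0$ are
\begin{align}
sq,\ C_F^2:\quad&x\big\{2(d_0-m)d+(1-\e)(U_1+U_2)\big\}\,,\nonumber\\
sq,\ C_FC_A:\quad&\frac y2+\frac x2\Big\{X_I+d_0^2-d_1^2+2d_0d_1
+H\Big(\frac v\bv+\frac{yv}A\Big)\nonumber\\*
&+J\Big(\frac1v+\frac{2x}\bv-\frac{(1+x)y}E-\frac{4xy}A+4y\Big)\Big\}\,,\nonumber\\
sG,\ C_FT:\quad&2xd_0\big\{(1-\e)d_2-2d_1+2ym\big\}-2y\,,\nonumber\\
sG,\ C_AT:\quad&x\Big\{\Big(\frac2y-x\Big)md-2ymd_0-\frac{X_F}2-xJ(A)+(1+y)H(v)\Big\}
-\frac y2\,,\nonumber\\
sG,\ C_A^2:\quad&(1-\e)V+x\Big\{\pi_+(3d_0^2-d_1^2)+2\pi_-d_0d_1-4ymd_0\nonumber\\*
&+\Big(2x-\frac4y\Big)md+H\Big(\frac{\pi_+}\bv+\frac{\pi_+}A-2(1+y)v\Big)\nonumber\\*
&+J\Big(\frac{\pi_+}v+\frac{2x\pi_+}\bv-\frac{(1+x)y\pi_-}E-\frac{8xy}A+8y+2xA\Big)
\Big\}\,.
\end{align}
For a quark parent we need $\partial_\nu W^{RR}$ at $\nu=0$. With
$C_I=C_F(C_F-C_A/2)$, the colour factor of the identical quark interference,
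the coefficients are
\begin{align}
qq,\ C_F^2:\quad&yd_0(2d_0-1)-y-2(1-\e)xU_3
+yJ\Big(\frac1v+\frac x\bv-A-2\e(1+x)\Big)\,,\nonumber\\
qq,\ C_FC_A:\quad&\frac x4X_F+\frac y2\Big\{\frac32-d_0(2d_0-1)
+d\,M\Big(\frac{v^3}\bv-\bv^2\Big)+H\Big(\frac1\bv+\bv^2\Big)\nonumber\\*
&+J\Big(yv^2-xv-x-\frac1v+2(1+\e)A\Big)\Big\}\,,\nonumber\\
qq,\ C_FT:\quad&y(md-1)\,,\nonumber\\
qq,\ C_I:\quad&2x(U_3-U_2)+2y-yd\Big(d_1-\frac m2\Big)\nonumber\\*
&+J\Big(yA-A^2-y^2-\frac{2xy}A\Big)+H\Big(xv-yv^2+\frac{y^2v}A\Big)\,,\nonumber\\
q\bar q,\ C_I:\quad&y-2xU_1-d_0\big(2(1+x)d_1-ym\big)
+yJ\Big(\frac{(1+x)^2}E+\frac{2x}A-A-2x\Big)\,,\nonumber\\
S,\ C_FT_f:\quad&yJ(A)-y\,,\nonumber\\
qG,\ C_FT_f:\quad&U_4+2y-2(1-\e)x(U_1+U_2)+d\,M\Big(\frac1v-yA-2\e(A-y)\Big)
\nonumber\\*
&+J\Big(\frac x\bv+y-yAE+2\e y(A-y)\Big)\,,\nonumber\\
qG,\ C_AT_f:\quad&d_0(d_0-d_1-xym)+\frac12\Big\{d(y-d)-xX_I-3y-U_4
+H\Big(A^2+\frac1A\Big)\nonumber\\*
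&+J\Big(\frac1v+\frac{4y}A+\frac{(1+x)y}E-2yA^2+y(4+x-2\e)A-6y\Big)\Big\}\,.
\end{align}
For a gluon parent the same derivative has the coefficients
\begin{align}
gq,\ C_F^2:\quad&(1-\e)x(U_1+U_2)+y(md-2)-2y^2J(v)+\frac{2y^2}xH(v^2)\,,\nonumber\\
gq,\ C_FC_A:\quad&y-\frac y2md-\frac32yJ(A)
+\frac yx\Big\{md_0+H\Big(\frac{1+y}2v-2yv^2\Big)\Big\}\,,\nonumber\\
gG,\ C_FT:\quad&2d_0\Big\{(1-\e)xd_2-2d_1+\frac{2y}xm\Big\}\,,\nonumber\\
gG,\ C_AT:\quad&y(md-1)+yJ(A)+\frac yx\big\{(1+y)H(v)-2md_0\big\}\,,\nonumber\\
gG,\ C_A^2:\quad&(1-\e)V+C_A^{-2}\big(W^{RR}_{gg}-W^{RR}_{sG}\big)\Big|_{\nu=T=0}\,.
\label{listg}
\end{align}
The last line holds because ${\cal T}$ is proportional to $h$ for three gluons.
The derivative of $-\frac12{\cal T}^\mu_{\ \mu}$ is then the spin averaged QCD
function minus ${\cal A}$.

Next we turn to the real-virtual terms. Let $(a/2)(-s_{12}/\mu^2)^{-\e}\,r$ be
the ratio of the unrenormalized one-loop splitting amplitude to the tree
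amplitude. Each splitting contributes $y^\e\,{\rm Re}\,r$ times its tree kernel
to $W^{RV}$. The momentum fractions are $z=1/x$ for the incoming parton and
$z=-y/x$ for the emitted one. In ${\cal N}=4$ supersymmetry, where $C_F=C_A$,
$T=2C_A$ and $h=4$, all splittings have the same ratio \cite{bddk}
\begin{equation}
r_0=\frac{C_A}{\e^2}\big[1-F(z_1)-F(z_2)\big]\,,\qquad
F(z)={}_2F_1(1,-\e;1-\e;1-1/z)\,.
\end{equation}
To the required order
\begin{equation}
F(1/x)=1+\e L-\e^2\Li\,,\qquad
{\rm Re}\,F(-y/x)=1+\e\lambda+\e^2\big(\Li+\tfrac12\bL^2-2\zeta_2\big)\,.
\end{equation}

For splittings with external scalars (see also \cite{sfr}) it is thus enough to
compute the terms which depend on $C_F$, $T$ or $h$. We use the Feynman gauge,
attach a light-like Wilson line to the parent field, and put
$\beta=1/[\e(1-2\e)]$. The scalar, quark and gluon self energies give
$-2T\beta$, $-hC_F\beta$ and $-[hC_A+4(1-\e)T]\beta/(3-2\e)$. The quark triangle
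in the $\phi\phi g$ vertex gives $2T\beta$, and graphs with a quartic scalar
vertex vanish. The abelian correction to the Yukawa vertex has the colour factor
$C_F-C_A/2$. It equals $-2/\e^2+(2h-4)\beta$ if the scalar is off shell and
$(2h-2)\beta$ if a quark is. In the latter case gluon exchange between the
Wilson line and the quark line adds
$C_F(2/\e^2+2\beta)-(2C_F-C_A)F(z_q)/\e^2$. We add these terms to $r_0$ and
subtract their ${\cal N}=4$ values, with the result
\begin{align}
r(\phi\to\phi g)&=r_0\,,\qquad\qquad
r(g\to\phi\phi)=r_0+\frac{2T-hC_A}{3-2\e}\,\beta\,,\nonumber\\
r(\phi\to q\bar q)&=r_0+\frac{2(C_A-C_F)}{\e^2}
+\big[(2h-4)C_F+(4-h)C_A-2T\big]\beta\,,\nonumber\\
r(q\to q\phi)&=r_0+(C_A-C_F)\Big[\frac2{\e^2}\big(F(z_q)-1\big)-h\beta\Big]\,.
\end{align}

The amplitudes without external scalars are linear in $h$. They are given in
\cite{bdks}, where $h=1-\e\delta_R$. One has
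\begin{equation}
\partial_h\,r(g\to q\bar q)=C_F\Big(\frac1\e+1\Big)
+C_A\Big(\frac19-\frac1{3\e}\Big)+O(\e)\,.
\end{equation}
The splittings $q\to qg$ and $g\to gg$ depend on $h$ only through finite terms
which are not proportional to the tree. These add $-xhC_F(C_A-C_F)$ to $W_{qq}$,
$xhT_f(C_A-C_F)$ to $W_{qG}$ and $-xC_A(hC_A-2T)/3$ to $W_{gG}$. The rest of
$g\to gg$ is $r_0$.

It remains to insert $W$ in Eq.~(\ref{master}). Apart from elementary integrals
the product $R\otimes P^{(0)}$ requires only
\begin{align}
\lambda\otimes1&=\Li+L\bL-\tfrac12L^2\,,&
\lambda\otimes\frac xy&=\lambda\bL+\zeta_2\,,\nonumber\\
\frac\lambda y\otimes1&=-\tfrac12\lambda^2\,,&
\frac\lambda y\otimes\frac1y&=\frac1y\big(2L\bL-\tfrac12L^2-\tfrac32\bL^2+\zeta_2\big)\,,
\end{align}
where 1 is the constant function. As an illustration take the $C_F^2$ part of
the $sq$ channel. There $W=x(W_1/\e+W_0)$, with
\begin{align}
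W_1&=L-2\bL-\frac12-\frac yx\,,\nonumber\\
W_0&=\Big(\frac72+\frac1x\Big)L-\frac12L^2-\bL^2-2\bL-2\Li-4\zeta_2-4+\frac3{2x}\,.
\end{align}
The remaining finite terms of Eq.~(\ref{master}) are
\begin{equation}
2x\lambda(W_1-1)+\frac2{C_F}\,(x\lambda)\otimes P^{(0)}_{qq}
=x\big(L^2+2\Li+4\zeta_2\big)-2L\,.
\end{equation}
Adding $xW_0$ gives the first bracket of Eq.~(\ref{sq}). The other brackets of
Eqs.~(\ref{sq})--(\ref{xi}) follow by the same substitution. For the last line
of Eq.~(\ref{listg}) we use Eq.~(\ref{master}) at $\nu=0$ to replace $W_{gg}$
and $W_{sG}$ by $P^{\rm reg}_{gg}$ and $P_{sG}$, which explains the form of
Eq.~(\ref{gG}). The poles in Eq.~(\ref{master}) cancel for every channel and
colour factor.

Finally we determine the soft-plus-virtual terms. Let $B'_q$, $B'_g$ and $B_s$
be the coefficients of $\delta(y)$ in $P'^{\,V}_{qq}$, $P'_{gG}$ and $P_{sG}$.
Quark number conservation requires the integral of
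$P'^{\,V}_{qq}-P'^{\,V}_{q\bar q}$ to vanish, so that
\begin{equation}
B'_q=C_F^2\,(1+\zeta_2)-C_FC_A\Big(\frac{73}{24}+\frac{\zeta_2}3\Big)+\frac34\,C_FT\,.
\label{Bq}
\end{equation}
For the gluon we use the form factors. Let $\xi_i$ be the coefficient of
$(\alpha_s/4\pi)^2\,2\nu/\e$ in the logarithm of the form factor of parton $i$.
Eqs.~(4.2b) and (4.4b) of \cite{gss} give
\begin{equation}
\xi_q=C_FC_A\Big(\frac{761}{216}+\frac{\zeta_2}4\Big)-C_F^2(1+\zeta_2)-\frac34C_FT\,,
\qquad \xi_g=C_A^2\Big(\frac{49}{27}-\frac{\zeta_2}{12}\Big)-C_FT\,.
\end{equation}
The simple pole of a form factor is made up of the $\delta(y)$ term of the
splitting function and an eikonal term, which at two loops is proportional to
$C_i$ \cite{rsn}. In our normalization $(\xi_i+B'_i)/C_i$ is therefore the same
for quarks and gluons. For quarks it equals $C_A(13/27-\zeta_2/12)$, and hence
\begin{equation}
B'_g=-\frac43\,C_A^2+C_FT\,.
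\end{equation}
Momentum conservation requires the second moment of
$2n_fP'_{qG}+P'_{gG}+P_{sG}$ to vanish. This fixes
\begin{equation}
B_s=C_A^2\Big(\frac{121}{36}-\frac{\zeta_2}3+3\zeta_3\Big)
+C_AT\Big(\frac23\zeta_2-\frac{14}9\Big)-\frac32\,C_FT\,.
\label{Bs}
\end{equation}

Several relations which we have not used provide checks. The $C_F^2$ and $C_FT$
terms cancel in $\xi_q+B'_q$, as they must in an eikonal quantity. The $1/y$
term of $P_{sG}$ is the gluon cusp anomalous dimension. The $1/y$ terms
$-\frac89C_AC_i$ of $P'^{\,V}_{qq}$ and $P'_{gG}$ reproduce the scalar
contribution to the cusp found in \cite{gss}. The momentum of an incoming quark
is conserved for each colour factor, as shown in table~\ref{tab1}.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}\hline
&$P'^{\,V}_{qq}+P'^{\,V}_{q\bar q}+2n_fP'^{\,S}$&$P'_{gq}$&$P_{sq}$&$B'_q$\\ \hline
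$C_F^2$&$\frac{32}{27}-\zeta_2$&$-\frac{31}{27}$&$-\frac{28}{27}$&$1+\zeta_2$\\
$C_FC_A$&$\frac{325}{216}+\frac{\zeta_2}3$&$-\frac{10}{27}$&$\frac{103}{54}$&
$-\frac{73}{24}-\frac{\zeta_2}3$\\
$C_FT$&$-\frac{23}{36}$&$0$&$-\frac19$&$\frac34$\\ \hline
\end{tabular}
\end{center}
\caption{Second moments of the kernels for an incoming quark, with the
$\delta(y)$ term listed separately. Each row adds up to zero.}
\label{tab1}
\end{table}

The $x$ dependence is tested by the supersymmetric relation (cf.\ \cite{af}),
continued in $\nu$. Put $C_F=C_A=1$ and $2T=1+\nu$, and take the singlet sector.
The total parton number $\chi=(1,1,\nu)$ then obeys $\chi P^{(0)}=\gamma_0\chi$.
The shift $\nu\to\nu+\e$, which restores supersymmetry, changes $\chi$ by
$a\chi_1$ with $\chi_1=(1-\frac12\delta(y),\,2xy-\frac16\delta(y),\,0)$. For
$x<1$ and $\psi=e_q-e_G/(1+\nu)$ one thus expects
\begin{equation}
\chi P^{(1)}\psi=\chi_1\otimes\big(b_g\,\delta(y)+\gamma_0-P^{(0)}\big)\psi\,.
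\end{equation}
With our kernels both sides have the same derivative at $\nu=0$, namely
\begin{equation}
(4x^2+4x-1)L+\frac1{3x}-\frac53+\frac{77}6x-13x^2\,.
\end{equation}

The $C_A^2$ part of $P_{sG}$ drops out of this test and of the derivation of
Eq.~(\ref{Bs}). We check it by continuation to time-like kinematics \cite{sv}.
The second moment of $-zP_{sG}(1/z)$, without the $\delta$ term, is
$C_A^2(\frac{23}3\zeta_2-\frac{23}3-3\zeta_3)$. The phase space factor
$z^{-2\e}$ and the gluon spin average give the continued one-loop matrix a term
$\e X$. Its removal adds $[X,P^{(0)}]-b_gX$ to the two-loop matrix and
$C_A^2(\frac{155}{36}-\frac{22}3\zeta_2)$ to the moment. The sum is $-B_s$ at
$T=0$, so the momentum of a fragmenting scalar is conserved.

To summarize, Eqs.~(\ref{rule}) and (\ref{last}) with the kernels computed here
allow unpolarized NNLO cross sections to be calculated in n-dimensional
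reduction and used with the standard $\MS$ parton densities, for massive as well
as massless processes. The extra term of \cite{smne} is the first order of the
kernel in Eq.~(\ref{K}). If it is left out in a process with
$\Delta^{(0)}\neq0$, the NLO cross section is shifted by a finite amount and
the NNLO cross section diverges.

\end{document}
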